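\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathop{\mathbf{E}}}
\newcommand{\poly}{\mathop{\mathrm{poly}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}

\title{Near-Optimal Correlation Bounds, Generators and \#SAT Savings\\ for Small Constant-Depth Circuits with PTF gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that constant-depth circuits of slightly superlinear size, built from constant-degree Polynomial Threshold Functions (PTFs), have nearly the smallest possible correlation with an explicit function. We also obtain a pseudorandom generator and a \#SAT algorithm of matching quality.

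Formally, for all constants $k,d$ and $\gamma>0$ there is an $\varepsilon>0$ for which the following hold for depth-$d$ circuits of degree-$k$ PTFs with $n^{1+\varepsilon}$ wires. An explicit function has correlation at most $2^{-n^{1-\gamma}}$ with every such circuit. An explicit generator with seed length $n^{1-\varepsilon}$ fools them with error $2^{-n^{1-\gamma}}$. Their satisfying assignments can be counted in expected time $2^{n-n^{1-\gamma}}$, up to a polynomial factor, if $k=1$ or if the coefficients have at most $n^{\varepsilon}$ bits. For linear size, the correlation and the error are $2^{-\Omega(n)}$.

In earlier work each of these three exponents was $n^{\delta}$ for a small constant $\delta$, even for $k=1$. To our knowledge, no generator with sublinear seed was known for $k\ge2$.

The main new tool is a way to simplify a layer of nearly constant gates that remains exact when almost linearly many of them take their unlikely values.
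\end{abstract}

\section{Introduction}

Lower bounds, pseudorandom generators and satisfiability algorithms for a circuit class often come from one structural theorem, and the failure probability of that theorem limits all three. For $\mathrm{AC}^0$, the ordinary switching lemma fails with probability about $2^{-n^{1/d}}$. Sharper analyses~\cite{Ajt,Has,IMP} reach $2^{-n^{1-o(1)}}$, and they give nearly optimal correlation bounds and satisfiability algorithms with nearly linear savings.

This paper takes the same step for threshold circuits. At general constant depth, the known lower bounds for explicit functions reach $n^{1+\varepsilon}$ wires. At this size there are correlation bounds~\cite{CSS,KKL}, \#SAT algorithms~\cite{CSS,KL,BKKLS} and, for linear threshold gates, a pseudorandom generator~\cite{HHTT}. All of them rest on simplifications that fail with probability $2^{-n^{\delta}}$, where $\delta$ is a small constant that decreases with the depth. We replace $n^{\delta}$ by $n^{1-\gamma}$ for any $\gamma>0$, and we allow polynomial threshold gates of any constant degree. We begin with the model.

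\begin{definition}[$k$-PTF circuits]
A \emph{$k$-PTF} is a function $\sgn(Q):\{-1,1\}^D\to\{-1,1\}$, where $Q$ is a real polynomial of degree at most $k$ with no zero on $\{-1,1\}^D$. A \emph{literal} is one of the functions $\pm1,\pm x_i$. In a \emph{$k$-PTF circuit}, each wire carries a literal or the output of a gate, and each gate applies a $k$-PTF to its one or more input wires. The \emph{size} is the number of wires. The \emph{level} of a gate is the largest number of gates on a path ending at it, and the \emph{depth} is the largest level.

We write $\mc C(n,\lambda)$ for the $k$-PTF circuits on $n$ variables of depth at most $d$ and size at most $\lambda n$. Here $\lambda\ge 2$ is an integer. The degree $k$ and the depth $d$ are fixed throughout.
\end{definition}

The coefficients are unrestricted, and a gate of fan-in $D$ may have about $D^k$ of them. The class $\mc C(n,\lambda)$ is closed under fixing variables. Our hard function is that of Razborov and Wigderson~\cite{RW}.

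\begin{definition}[The function $\RW_b$]
Let $K=k+1$ and $r=\lfloor n/(Kb)\rfloor$. Arrange the first $rKb$ variables in $r$ rows, each consisting of $K$ groups of $b$ variables. Let $z_{i,u}\in\{0,1\}$ be the parity of the number of $-1$s in group $u$ of row $i$. Then $\RW_b(x)=(-1)^{\sum_{i\le r}\prod_{u\le K}z_{i,u}}$.
\end{definition}

\begin{theorem}\label{thm:corr}
There is a constant $c=c(k,d)$ such that, whenever $\lambda\le n^{1/c}$, there is an explicit integer $b\le\lambda^c$ for which every $C\in\mc C(n,\lambda)$ satisfies
\[
\Big|\Ex_x[C(x)\,\RW_b(x)]\Big|\le 2^{-n/\lambda^c}.
\]
\end{theorem}

Taking $\lambda\approx n^{\gamma/c}$ gives correlation $2^{-n^{1-\gamma}}$, and constant $\lambda$ gives $2^{-\Omega(n)}$. Every function has correlation at least $2^{-n}$ with some linear-size circuit, so the exponent is optimal up to the factor $\lambda^c$.

The bound also applies to exponentially large combinations of circuits. Suppose that $\RW_b=\sgn(\sum_i w_iC_i)$ with integers $w_i$ and circuits $C_i\in\mc C(n,\lambda)$, the sum being nowhere zero. Then $1\le\Ex[\RW_b\sum_iw_iC_i]$, and hence $\sum_i|w_i|\ge2^{n/\lambda^c}$. In particular, a majority or an OR of $2^{n^{1-\gamma}}$ circuits of size $n^{1+\varepsilon}$ cannot compute $\RW_b$, for suitable $b$ and $\varepsilon>0$.

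Our second result is a generator whose seed length is within a factor $\lambda^c$ of the logarithm of its inverse error.

\begin{theorem}\label{thm:prg}
There is a constant $c=c(k,d)$ such that, whenever $\lambda\le n^{1/c}$, there is a generator $G$ with seed length at most $n/\lambda$, computable in time $\poly(n)$, for which every $C\in\mc C(n,\lambda)$ satisfies
\[
\Big|\Ex_y[C(G(y))]-\Ex_x[C(x)]\Big|\le2^{-n/\lambda^c}.
\]
\end{theorem}

Enumerating the seeds estimates the acceptance probability of a circuit of size $n^{1+\varepsilon}$ deterministically, with about $2^{n^{1-\varepsilon}}$ evaluations and error $2^{-n^{1-\gamma}}$.

For exact counting, each gate is given by an integer polynomial. As in~\cite{BKKLS}, the circuit has \emph{weight} $M$ if, in every gate, the absolute values of the coefficients sum to less than $2^M$.

\begin{theorem}\label{thm:sat}
There are a constant $c=c(k,d)$ and a zero-error randomized algorithm that counts the satisfying assignments of a given $C\in\mc C(n,\lambda)$ of weight $M$ in expected time $\poly(\lambda n,M)\cdot2^{n-S}$, where $S=n/(\lambda M)^c$. For $k=1$ one can instead take $S=n/(\lambda\log n)^c$, whatever the weight.
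\end{theorem}

\begin{remark}
We do not improve the size for which lower bounds are known. For $k\ge2$, Theorem~\ref{thm:sat} improves on~\cite{BKKLS} only when $M$ is at most a small power of $n$. Theorems~\ref{thm:corr} and~\ref{thm:prg} make no assumption on the weight.
\end{remark}

\paragraph{Previous work.}
Impagliazzo, Paturi and Saks~\cite{IPS97} proved that parity needs $n^{1+2^{-O(d)}}$ wires in depth-$d$ linear threshold circuits; see~\cite{ZL} for recent work on the exponent. The form of this bound is right for parity~\cite{PS}, and hence our constant $c$ must grow exponentially with $d$. Chen and Tell~\cite{CT} showed that somewhat better exponents, for suitable functions, would separate $\mathrm{TC}^0$ from $\mathrm{NC}^1$.

Chen, Santhanam and Srinivasan~\cite{CSS} gave correlation bounds $2^{-n^\delta}$ and \#SAT savings $n^\delta$ for linear threshold circuits of size $n^{1+\varepsilon}$. Kabanets, Kane and Lu~\cite{KKL} extended the correlation bounds to PTF gates. The algorithm was extended to sparse PTFs by Kabanets and Lu~\cite{KL}, and to all constant-degree PTFs by Bajpai, Krishan, Kush, Limaye and Srinivasan~\cite{BKKLS}, whose paper is our starting point. Following work on quantified derandomization~\cite{Tell,KL}, Hatami, Hoza, Tal and Tell~\cite{HHTT} built a generator for the case $k=1$, with seed length $n^{1-\delta}$ and error $2^{-n^{\delta}}$.

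Exponential savings for depth-two linear threshold circuits of linear size are due to Impagliazzo, Paturi and Schneider~\cite{IPS13}. The recent subexponential algorithms for sparse constraint satisfaction (see~\cite{Gas}) do not reach size $n^{1+\varepsilon}$. Theorem~\ref{thm:sat} uses the recent hyperclique algorithm of Alman, Li, Pant, Pratt and Williams~\cite{ALPPW}; our other results do not.

\subsection{Proof outline}

\subsubsection*{The existing template.}
We follow~\cite{CSS,KL,HHTT} in removing one layer at a time. After a random restriction, most bottom gates are very close to a constant or to a single variable. The variables feeding the other gates are read, and the few gates of very large fan-in are guessed.

Each remaining gate is then replaced by the literal to which it is close, and this is where the exponent is lost. If a fraction $p$ of the variables is left free, a majority gate typically takes its unlikely value with probability $\exp(-\Theta(1/p))$. Since $1/p$ is a small power of $n$, we cannot afford to ignore even one deviating gate.

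\subsubsection*{Tolerating many deviations.}
We expand the circuit, by M\"obius inversion, as a function of the \emph{set} of gates that deviate, and truncate at an order $s$ that is almost linear in $n$. The expansion is exact if fewer than $s$ gates deviate. Otherwise its error is at most $3^s\binom Ns$, where $N$ is the number of deviations. Once each variable feeds few gates, the expectation of this quantity is at most $2^{-s}$. Truncated inclusion-exclusion is a familiar tool for conjunctions (see e.g.~\cite{EGLNV}); here we apply it to all of the circuit above the current layer.

The price is that one circuit becomes a signed sum of $2^{n^{1-\gamma}}$ circuits, and the next layer must survive a union bound over all of them. We arrange this by lowering the threshold for ``very large fan-in'' by a power at each layer. A lower threshold gives stronger concentration, which pays for all guesses made so far. The thresholds do not affect the restriction probabilities, so the two sequences of parameters can be chosen in opposite orders.

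\subsubsection*{The three applications.}
What remains is a sum of conjunctions of PTFs, in which the number of conditions is much smaller than the number of free variables. In the spirit of Nisan~\cite{Nis}, we treat these conjunctions by multiparty communication arguments, which we phrase in terms of polynomial phases. The bound of Babai, Nisan and Szegedy~\cite{BNS} gives Theorem~\ref{thm:corr}. Their generator, used within the iterated restrictions of Ajtai and Wigderson~\cite{AW}, gives Theorem~\ref{thm:prg}. For Theorem~\ref{thm:sat} we count the solutions of each conjunction and list the inputs on which the expansion is inexact.

\section{A result of Kabanets, Kane and Lu~\cite{KKL}, and other tools}

Logarithms are binary, and constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $k$ and $d$. Two functions are \emph{$\delta$-close} if they differ on at most a $\delta$ fraction of inputs. A \emph{$p$-random restriction} leaves each variable free with probability $p$ and otherwise gives it a uniform value, independently.

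\begin{theorem}[Kabanets, Kane and Lu~\cite{KKL}]\label{thm:KKL}
There is an absolute integer constant $a_0\ge1$ with the following property. For every $k$-PTF $g$ and all $0<p,\delta\le1/16$, a $p$-random restriction of $g$ fails to be $\delta$-close to a constant with probability at most
\[
\pi(p,\delta):=\sqrt p\,\big(\log(1/p)\log(1/\delta)\big)^{a_0k^2}.
\]
\end{theorem}

\begin{corollary}\label{cor:KKL}
Conditioned on a given variable $x_i$ being free, a $p$-random restriction of $g$ fails to be $\delta$-close to a literal with probability at most $2\pi(p,\delta)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:KKL} to $g|_{x_i=1}$ and $g|_{x_i=-1}$. If both become $\delta$-close to constants, then $g$ becomes $\delta$-close to a function of $x_i$ alone.
\end{proof}

We need two facts about dependent events.

\begin{theorem}[Finner~\cite{Fin}]\label{thm:finner}
Let $B_1,\dots,B_s$ be events on the uniform cube, where $B_u$ depends only on the variables in $I_u$. If each variable lies in at most $F$ of the sets $I_u$, then $\Pr[\bigcap_uB_u]\le\prod_u\Pr[B_u]^{1/F}$.
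\end{theorem}

\begin{lemma}\label{lem:tail}
Let finitely many events $B$ carry numbers $\nu_B\ge0$ with sum at most $\nu$. Suppose that they are split into $\chi$ classes, and that any $s$ distinct events of one class hold together with probability at most $\kappa\prod\nu_B$. Then, except with probability $\chi\kappa2^{-s}$, at most $2\nu+\chi s$ of the events hold.
\end{lemma}

\begin{proof}
Take a class whose numbers sum to $\nu'$, and let $X$ count its events that hold. Then $\Ex\binom Xs\le\kappa(\nu')^s/s!$. If $X\ge2\nu'+s$, then $\binom Xs\ge(2\nu'+1)^s/s!$. By Markov's inequality this has probability at most $\kappa2^{-s}$. Take a union bound over the classes.
\end{proof}

\begin{definition}[Regular sets]
A random set $R\subseteq[n]$ is \emph{$(p,\ell)$-regular} if $\Pr[R\cap I=J]\le2p^{|J|}(1-p)^{|I\setminus J|}$ for all $J\subseteq I$ with $|I|\le\ell$. It is \emph{ideal} if it contains each element independently with probability $p$.
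\end{definition}

For $p=2^{-w}$, a $(p,\ell)$-regular set can be sampled in polynomial time from $O(\ell w+\log n)$ bits. Take $nw$ bits from a $2^{-\ell w}$-biased space~\cite{NN}, and include $i$ when all of its $w$ bits are $1$. This works because every pattern on $t\le\ell w$ bits has probability at most $2^{-t}+2^{-\ell w}\le 2\cdot2^{-t}$.

\section{Polynomial phases}

\begin{definition}[Phase norm]
A \emph{phase} is a function $e^{\ii Q}$ on a cube, where $Q$ is a real polynomial of degree at most $k$. The \emph{norm} $\|f\|$ is the infimum of $\sum_u|c_u|$ over all ways of writing $f$ as a finite combination $\sum_uc_ue^{\ii Q_u}$ of phases.
\end{definition}

The norm is subadditive and submultiplicative, and it does not increase when literals are substituted for variables. Literals are phases, so the indicator of a subcube has norm at most $1$.

\begin{lemma}\label{lem:ptfnorm}
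There is an absolute constant $a_1$ such that every $k$-PTF $g$ on $D\ge1$ variables has $\|g\|\le(2D)^{a_1k}$.
\end{lemma}

\begin{proof}
The function $g$ is a linear threshold function of $r\le(2D)^k$ monomials. By~\cite{Mur}, it is the sign of an integer polynomial $Q$ of degree at most $k$ with $0<|Q|<N/2$, where $N$ is a power of two and $\log N$ is at most an absolute constant times $r\log 2r$.

Let $\sigma:\mathbb Z_N\to\{-1,1\}$ equal $1$ exactly on $\{0,\dots,N/2-1\}$, so that $g=\sigma(Q)$. Summing a geometric series gives $\hat\sigma(0)=0$ and $|\hat\sigma(u)|\le1/\min(u,N-u)$ for $u\neq0$. Hence $g=\sum_u\hat\sigma(u)e^{2\pi\ii uQ/N}$ has norm at most $2+2\ln N$.
\end{proof}

The next statement is the usual Cauchy--Schwarz bound for the number-on-forehead model. Recall that $K=k+1$.

\begin{theorem}[\cite{BNS,Raz,VW}]\label{thm:box}
Let $X_1,\dots,X_K$ be independent uniform elements of finite $\F_2$-vector spaces, and let $T$ be a multilinear form on these spaces. Let $\phi_1,\dots,\phi_K$ be complex functions bounded by $1$, where $\phi_u$ does not depend on $X_u$. Then
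\[
\Big|\Ex\Big[(-1)^{T}\prod_u\phi_u\Big]\Big|\le\Big(\Ex\big[(-1)^{T}\big]\Big)^{1/2^K}.
\]
\end{theorem}

If each variable of a phase is a function of at most one $X_u$, then every monomial misses some $X_u$. The phase is therefore a product of the kind allowed in Theorem~\ref{thm:box}. We use this in a variant of the generator of~\cite{BNS}.

\begin{lemma}\label{lem:phaseprg}
For integers $N\ge2$ and $\log N\le B\le N$, there is a polynomial-time generator of $N$ signs with seed length $O(\sqrt{NB})$ that fools every function $f$ with error at most $2^{-B}\|f\|$.
\end{lemma}

\begin{proof}
It suffices to fool phases. Choose a prime $h\ge\max(K,\sqrt{N/B})$ with $h=O(\sqrt{N/B})$. Choose $w\ge B$ with $w=O(B)$ and
\[
(K2^{-w})^{1/2^K}\le2^{-2B}/h^2 .
\]
We take $w$ of the form $2\cdot3^t$, so that the field $\F_{2^w}$ is explicit.

The seed consists of field elements $X_{u,v}$ for $u\in[K]$ and $v\in\F_h$. For $(\alpha,\beta)\in\F_h^2$, let $Y_{\alpha,\beta}$ be the first $B$ bits of $\prod_uX_{u,\alpha+u\beta}$. The output is the first $N$ of these $h^2B$ bits, read as signs. Note that two distinct products share at most one factor.

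Replace the blocks $Y_{\alpha,\beta}$ by uniform blocks, one at a time. Consider the step for a block $Y$ with factors $X_1,\dots,X_K$, and fix all other randomness. Every other output bit now depends on at most one $X_u$. Let $\phi_y$ be the phase with $y$ in the place of $Y$. The step changes the expectation by
\[
\sum_y\Ex\big[(\one[Y=y]-2^{-B})\phi_y\big]=2^{-B}\sum_y\sum_{\xi\ne0}(-1)^{\xi\cdot y}\,\Ex\big[(-1)^{\xi\cdot Y}\phi_y\big].
\]
For $\xi\neq0$, the form $\xi\cdot Y$ is a nonzero linear functional of $X_1\cdots X_K$. So $\Ex[(-1)^{\xi\cdot Y}]=\Pr[X_1\cdots X_{K-1}=0]\le K2^{-w}$. By Theorem~\ref{thm:box}, the step costs at most $2^B\cdot2^{-2B}/h^2$. There are $h^2$ steps.
\end{proof}

\section{Constant-depth circuits with PTF gates}\label{sec:structure}

This section proves the structural theorem behind all three results. We write $f_\rho$ for the restriction of $f$ by a partial assignment $\rho$.

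\begin{theorem}\label{thm:structure}
There are integer constants $a,c_0,\mu_0$ for which the following holds. Let $\mu\ge\mu_0$ be a power of two, let $n\ge\mu^{c_0}$, and put $m=n/\mu^a$ and $\ell=\lfloor m/\mu^7\rfloor$. There are explicit powers of two $p_1,\dots,p_d$ with product $\mu^{-a}$ such that, for every $C\in\mc C(n,\mu)$ and all sets $R_1,\dots,R_d\subseteq[n]$, there are real functions $A,\mc E$ on $\{-1,1\}^n$ with these properties.
\begin{enumerate}
\item $|C(x)-A(x)|\le\mc E(x)$ for every $x$.
\item For every assignment $\rho$ to the variables outside $L:=R_1\cap\dots\cap R_d$, both $\|A_\rho\|$ and $\|\mc E_\rho\|$ are at most $2^{m/\mu^3}$.
\item If the $R_j$ are independent and $R_j$ is $(p_j,\ell)$-regular, then $\Ex_{R_1,\dots,R_d,\,x}[\mc E(x)]\le2^{-n/\mu^{c_0}}$.
\end{enumerate}
\end{theorem}

We take $\mu_0$ large enough in terms of $k$ and $d$ whenever this is needed.

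\paragraph{Parameter setting.}
Let $W=\mu n$. The restriction parameters are chosen from the bottom layer upwards. Put $P_0=1$ and, for $j=1,\dots,d$,
\[
F_j=\mu^6/P_{j-1},\qquad \delta_j=2^{-\mu F_j},\qquad p_j=F_j^{-(6a_0+4)k^2},\qquad P_j=p_jP_{j-1}.
\]
Define $a$ by $P_d=\mu^{-a}$. The fan-in thresholds are chosen from the top layer downwards:
\[
\Delta=\mu^{a+7},\qquad D_j=\Delta^{7^{d-j}},\qquad s_j=\lfloor n/D_j^5\rfloor,\qquad q=m/\mu^4 .
\]
Define $c_0$ by $\mu^{c_0}=D_1^6$. Then $W/\Delta=m/\mu^6$, and
\begin{equation}\label{eq:basic}
F_j\le\Delta\le D_j\le D_1\le s_1\le s_j,\qquad s_j\ge \frac{n}{2D_j^5},\qquad s_jD_j^4\le \ell .
\end{equation}
The ratio $W/s_j$ is at most a fixed power of $\mu$. Also $\log(1/p_j)\le F_j$ and $\log(1/\delta_j)\le F_j^2$, which gives $\pi(p_j,\delta_j)\le F_j^{-2k^2}$. Hence
\begin{equation}\label{eq:params}
6eW/s_j\le2^{\mu},\qquad 2\pi(p_j,\delta_j)\le1/F_j .
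\end{equation}

\subsection{The details of the construction}

Put $L_0=[n]$ and $L_j=L_{j-1}\cap R_j$. A gate of level $j$ is \emph{heavy} if its fan-in in $C$ exceeds $D_j$, and \emph{light} otherwise. There are at most $W/D_j$ heavy gates of level $j$. A variable $x_i$ \emph{feeds} a gate if one of the gate's input wires carries $\pm x_i$.

We build a tree. A node $v$ holds a subcube $\Omega_v$, a circuit $C_v$ and a function $w_v$ with values in $\{0,\pm1\}$. Its \emph{value} is the function
\[
\val_v=\one_{\Omega_v}\cdot w_v\cdot C_v .
\]
The root holds the whole cube, the circuit $C$ and $w=1$. To \emph{read} a set of free variables at $v$ is to give $v$ one child for each assignment to the set, with the same circuit and the same $w$. The values of these children sum to $\val_v$.

The tree is built in $d$ stages. When Stage $j$ starts, all gates of level below $j$ have been replaced by literals, and all free variables lie in $L_{j-1}$. So each gate of level $j$ computes a $k$-PTF of the variables. In the description below, ``gate'' means a gate of level $j$.

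\paragraph{Stage $j$.}
\begin{enumerate}
\item Let $I$ be the set of free variables that feed more than $F_j$ light gates. If $|I\cap L|>q$, \emph{abort} at this node. Otherwise read $I$.
\item Read all free variables outside $R_j$.
\item Call a light gate $g$ \emph{good} if, on the current subcube, it is $\delta_j$-close to a constant or to a literal of one of its free variables. Fix such a literal $\psi_g$. Call the other light gates \emph{bad}, and let $I'$ be the set of free variables that feed bad gates. If $|I'\cap L|>q$, \emph{abort} at this node. Otherwise read $I'$. All bad gates are now constant.
\item Create one child for each triple $(\beta,S,T)$, where $\beta$ assigns a sign to every heavy gate, and $S\subseteq T$ are sets of good gates with $|T|<s_j$. The child keeps the subcube. In its circuit, a heavy gate $g$ is replaced by $\beta_g$ and a bad gate by its constant value. A good gate $g$ is replaced by $-\psi_g$ if $g\in S$, and by $\psi_g$ otherwise. The function $w$ is multiplied by
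\[
(-1)^{|T\setminus S|}\prod_{g\text{ heavy}}\one[g=\beta_g]\ \prod_{g\in T}\one[g\ne\psi_g].
\]
\end{enumerate}

We call the nodes reached after Stage $d$ \emph{final}; their circuits are literals. A node at which Step 4 is performed is a \emph{branching} node. For a branching node $v$ of Stage $j$, let $\Dev_v(x)$ be the set of good gates $g$ with $g(x)\ne\psi_g(x)$, and put
\[
N_v(x)=|\Dev_v(x)|,\qquad e_v(x)=\one_{\Omega_v}(x)\,3^{s_j}\binom{N_v(x)}{s_j}.
\]
The functions of the theorem are
\[
A=\sum_{v\text{ final}}\val_v,\qquad \mc E=\sum_{v\text{ aborted}}\one_{\Omega_v}+\sum_{v\text{ branching}}e_v .
\]

By~\eqref{eq:params}, a branching node of Stage $j$ has at most
\[
2^{W/D_j}(2eW/s_j)^{s_j}\le2^{W/D_j+\mu s_j}\le Z_j:=2^{2W/D_j}
\]
children. Since $D_{j-1}=D_j^7$, we get from~\eqref{eq:basic} that
\begin{equation}\label{eq:Z}
\prod_{i<j}Z_i\le2^{2d\mu n/D_j^7}\le2^{s_j/4},\qquad \prod_{i\le d}Z_i\le2^{2dm/\mu^6}.
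\end{equation}

\subsection{The correctness argument}

\begin{lemma}\label{lem:mobius}
At a branching node $v$, the difference between $\val_v$ and the sum of the values of its children is at most $e_v$ in absolute value, pointwise. At most $e_v(x)$ children have nonzero value at a point $x\in\Omega_v$ with $N_v(x)\ge s_j$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega_v$, and write $s=s_j$ and $N=N_v(x)$. A child has nonzero value at $x$ only if $\beta$ lists the true values of the heavy gates and $T\subseteq\Dev_v(x)$. For this $\beta$ and any set $S$ of good gates, let $h(S)\in\{-1,1\}$ be the output at $x$ of the circuit described in Step 4. By M\"obius inversion,
\[
C_v(x)=h(\Dev_v(x))=\sum_{T\subseteq\Dev_v(x)}\ \sum_{S\subseteq T}(-1)^{|T\setminus S|}h(S).
\]
The values of the children sum to $w_v(x)$ times the part of this expression with $|T|<s$. So the difference is zero if $N<s$.

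If $N\ge s$, then $\binom Ni\le\binom Ns\binom si$ for $i\le s$. The difference, and also the number of contributing children, is then at most
\[
1+\sum_{i<s}2^i\binom Ni\le\binom Ns\sum_{i\le s}2^i\binom si=3^s\binom Ns. \qedhere
\]
\end{proof}

Telescoping from the root, whose value is $C$, gives
\begin{equation}\label{eq:telescope}
C=\sum_{v\text{ final}}\val_v+\sum_{v\text{ aborted}}\val_v+\sum_{v\text{ branching}}\Big(\val_v-\sum_{u\text{ child of }v}\val_u\Big).
\end{equation}
With Lemma~\ref{lem:mobius}, this proves item 1 of Theorem~\ref{thm:structure}.

\subsection{Bounding the norms}

\begin{lemma}\label{lem:nodes}
For each assignment $\rho$ to the variables outside $L$, at most $2^{3dq}$ nodes have a subcube consistent with $\rho$. At a final node, $w_v$ is a sign times a product of at most $\tau:=2dm/\mu^6$ conditions, each concerning a different gate.
\end{lemma}

\begin{proof}
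Steps 1 and 3 read at most $q$ variables of $L$ each, and Step 2 reads none. By~\eqref{eq:Z}, each of the $4d+1$ layers of the tree has at most $2^{2dq+2dm/\mu^6}$ nodes consistent with $\rho$. Stage $j$ adds at most $W/D_j+s_j\le2m/\mu^6$ conditions.
\end{proof}

Every condition has the form $(1\pm\psi g)/2$ for a literal $\psi$ and a gate $g$ whose inputs are literals. If $g$ has fan-in $D_g$ in $C$, then by Lemma~\ref{lem:ptfnorm} the condition has norm at most $(2D_g)^{a_1k}$.

At a final node we use $\ln(2D_g)\le\ln(2\Delta)+D_g/\Delta$ and $\sum_g D_g\le W$ to get
\[
\ln\|\val_v\|\le a_1k\big(\tau\ln(2\Delta)+W/\Delta\big)=O(m\log\mu/\mu^6).
\]
At a branching node, $\binom{N_v}{s_j}$ is a sum of at most $\binom W{s_j}$ products of $s_j$ conditions on light gates. Hence
\[
\|e_v\|\le(3eW/s_j)^{s_j}(2D_j)^{a_1ks_j}=2^{O(s_j\log\mu)} .
\]
So every summand of $A$ or $\mc E$ has norm at most $2^q$. Summands inconsistent with $\rho$ vanish under $\rho$. By Lemma~\ref{lem:nodes}, both $\|A_\rho\|$ and $\|\mc E_\rho\|$ are at most $2^{(3d+1)q}\le2^{m/\mu^3}$. This proves item 2.

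\subsection{Bounding the error}

The abort rule looks at $L$, and hence at sets $R_i$ belonging to later stages. To remove this dependence, consider the larger tree in which a node that would abort is only \emph{marked}, and the construction continues below it. Then $\mc E$ is at most the sum of $\one_{\Omega_v}$ over the marked nodes and of $e_v$ over the branching nodes of the larger tree.

The larger tree up to the start of Stage $j$ depends only on $R_1,\dots,R_{j-1}$. Fix these sets. Reading preserves the total measure of the subcubes, so the nodes at the start of Stage $j$ have total measure at most $\prod_{i<j}Z_i\le2^{s_j/4}$.

Fix one such node $v$. Let $x$ be uniform in $\Omega_v$, and let $R_j,\dots,R_d$ be random. Each free variable lies in $L_{j-1}$, so with ideal sets it would lie in $L$ with probability $P_d/P_{j-1}$. By regularity, an event that depends only on $x$ and on the memberships of $\ell$ fixed coordinates is at most $2^d$ times as likely as with ideal sets. We bound the three contributions of Stage $j$ below $v$.

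\begin{lemma}\label{lem:step1}
The node of Step 1 is marked with probability at most $2^d2^{-s_j}$.
\end{lemma}

\begin{proof}
We have $|I|\le W/F_j$. The ideal probabilities of the events $i\in L$, for $i\in I$, therefore sum to at most $(W/F_j)(P_d/P_{j-1})=m/\mu^5$. Apply Lemma~\ref{lem:tail} with $\chi=1$, $\kappa=2^d$ and $s=s_j$, and note that $2m/\mu^5+s_j\le q$.
\end{proof}

\begin{lemma}\label{lem:step3}
The node of Step 3 containing $x$ is marked with probability at most $2^dD_j^42^{-s_j}$.
\end{lemma}

\begin{proof}
Condition on the values read in Step 1, which are independent of $R_j,\dots,R_d$. Every free variable now feeds at most $F_j$ light gates. For a free variable $i$ that feeds a light gate, let $B_i$ be the event that $i\in L$ and $i$ feeds a bad gate. Then $|I'\cap L|$ is the number of events $B_i$ that hold.

With ideal sets, Step 2 applies a $p_j$-random restriction. Suppose that $i$ feeds $g$. By Corollary~\ref{cor:KKL} and~\eqref{eq:params}, the ideal probability that $i\in L$ and $g$ is bad is at most $(P_d/P_{j-1})/F_j$. There are at most $W$ pairs $(i,g)$, so the ideal probabilities of the $B_i$ sum to at most $m/\mu^5$.

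Let $J_i$ be the set of free variables that share a light gate with $i$, including $i$ itself. The event $B_i$ depends only on the values and memberships of the variables in $J_i$. We have $|J_i|\le F_jD_j\le D_j^2$, and each variable lies in at most $D_j^2$ of these sets. Greedy colouring therefore splits the events into $D_j^4$ classes, within each of which the $J_i$ are disjoint.

Any $s_j$ events of one class are independent when the sets are ideal, and they involve at most $s_jD_j^2\le\ell$ coordinates. So Lemma~\ref{lem:tail} applies with $\chi=D_j^4$ and $\kappa=2^d$. Finally, $2m/\mu^5+D_j^4s_j\le q$ by~\eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:step4}
The sum of $e_u(x)$ over the branching nodes $u$ of Stage $j$ below $v$ has expectation at most $2^{-s_j}$.
\end{lemma}

\begin{proof}
Condition on $R_j$ and on the node reached after Step 2. This determines the good gates and their literals, and the branching nodes below it partition its subcube. On this subcube each good gate deviates with probability at most $\delta_j$, and each free variable feeds at most $F_j$ good gates.

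By Theorem~\ref{thm:finner}, any $s_j$ given good gates all deviate with probability at most $\delta_j^{s_j/F_j}=2^{-\mu s_j}$. The expectation is thus at most $3^{s_j}\binom W{s_j}2^{-\mu s_j}$, which is at most $2^{-s_j}$ by~\eqref{eq:params}.
\end{proof}

Sum these bounds over the nodes $v$ and over the stages. Since $s_j\ge D_1\ge D_j$ is large,
\[
\Ex[\mc E]\le\sum_{j=1}^d2^{s_j/4}\big(2^d+2^dD_j^4+1\big)2^{-s_j}\le2^{-s_1/2}\le2^{-n/D_1^6}.
\]
This proves item 3 and completes the proof of Theorem~\ref{thm:structure}. \qed

\section{Putting it together}

For Theorems~\ref{thm:corr} and~\ref{thm:prg}, let $\mu$ be the least power of two that is at least $\max(\lambda,\mu_0)$. Then $\mu\le\lambda^{O(1)}$. If $c$ is large enough and $n\ge\lambda^c$, then $n\ge\mu^{c_0}$, and a bound of the form $\mu^{O(1)}2^{-n/\mu^{c_0}}$ is at most $2^{-n/\lambda^c}$. It is enough to prove bounds of that form. We keep the notation of Section~\ref{sec:structure}.

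\subsection{The correlation bound}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $b=\mu^a$, so that $\RW_b$ has $r=\lfloor m/K\rfloor$ rows. Choose ideal sets $R_j$. Then $L$ contains each coordinate independently with probability $1/b$.

Call a row \emph{alive} if all of its $K$ groups meet $L$. Rows are alive independently, each with probability at least $2^{-K}$. By the Chernoff bound and Markov's inequality, we can fix the sets so that $r'\ge r/2^{K+1}$ rows are alive and $\Ex_x[\mc E(x)]\le4\cdot2^{-n/\mu^{c_0}}$.

Take any assignment $\rho$ outside $L$ and any phase $\phi$ on $L$. Keep one variable of $L$ in each group of each alive row, and fix the other variables arbitrarily. Up to sign, $\RW_b$ becomes $(-1)^T$ with $T=\sum_{i\text{ alive}}\prod_uz_{i,u}$. The bits $z_{i,u}$ of alive rows are independent and uniform, and each determines its kept variable.

Apply Theorem~\ref{thm:box} with $X_u=(z_{i,u})_{i\text{ alive}}$, and average over the variables that we fixed. This gives
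\[
\big|\Ex[(\RW_b)_\rho\,\phi]\big|\le(1-2^{1-K})^{r'/2^K}=2^{-\Omega(m)},
\]
with a constant depending only on $k$. By items 1 and 2 of Theorem~\ref{thm:structure},
\[
\big|\Ex[C\cdot\RW_b]\big|\le2^{m/\mu^3-\Omega(m)}+\Ex[\mc E]\le5\cdot2^{-n/\mu^{c_0}}. \qedhere
\]
\end{proof}

\subsection{The pseudorandom generator}

Put $N=\lceil3m\rceil$, $B=\lceil2m/\mu^3\rceil$, $t=\lceil2\mu^a\ln(8e\mu)\rceil$ and $u=\lfloor n/(2\mu)\rfloor$. Since $m\ge\mu^{c_0-a}\ge\mu^{42}$, we have $\log N\le B\le N$.

\paragraph{Generator $G$.}
\begin{enumerate}
\item Repeat the following $t$ times, with fresh randomness.
\begin{enumerate}
\item Sample independent $(p_j,\ell)$-regular sets $R_j$, and let $L$ be their intersection.
\item If $|L|\le N$, let $Y\in\{-1,1\}^L$ consist of the first $|L|$ outputs of the generator of Lemma~\ref{lem:phaseprg}. Otherwise let $Y$ be the all-ones string.
\item Give each variable of $L$ that has no value yet its value in $Y$.
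\end{enumerate}
\item Give fresh uniform values to the first $u$ variables that are still unassigned, and the value $1$ to any others.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:prg}]
\textbf{Seed length.} One round uses $O(\ell\log\mu+\log n+\sqrt{NB})=O(m/\mu^{3/2})$ bits. The total is $O(n\log\mu/\mu^{3/2})+u\le n/\mu\le n/\lambda$.

\textbf{One round.} Let $X^{(i)}$ be the string in which the variables assigned during the first $i$ rounds have their generated values and the others are uniform. Condition on the first $i-1$ rounds, and let $C'\in\mc C(n,\mu)$ be $C$ with the assigned variables fixed. Passing from $X^{(i-1)}$ to $X^{(i)}$ replaces the uniform inputs of $C'$ on $L$ by $Y$.

Apply Theorem~\ref{thm:structure} to $C'$. Fix sets with $|L|\le N$ and an assignment $\rho$ outside $L$, and let $U$ be uniform on $\{-1,1\}^L$. By Lemma~\ref{lem:phaseprg},
\begin{align*}
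\big|\Ex C'_\rho(Y)-\Ex C'_\rho(U)\big|&\le\big|\Ex A_\rho(Y)-\Ex A_\rho(U)\big|+\Ex\mc E_\rho(Y)+\Ex\mc E_\rho(U)\\
&\le2\Ex\mc E_\rho(U)+2\cdot2^{m/\mu^3-B}.
\end{align*}
By Lemma~\ref{lem:tail}, $\Pr[|L|>N]\le2^{d-\ell}$. Both $\ell$ and $m/\mu^3$ are at least $n/\mu^{c_0}$. Averaging over the sets and over $\rho$, the round changes the expectation of $C$ by $O(2^{-n/\mu^{c_0}})$.

\textbf{The last step.} A given set of $\ell$ variables misses $L$ with probability at most $2^d(1-\mu^{-a})^\ell\le\exp(-\ell/(2\mu^a))$, because $\ell\ge2d\mu^a$. It stays entirely unassigned through all $t$ rounds with probability at most $(8e\mu)^{-\ell}$. As $\ell\le u$, more than $u$ variables stay unassigned with probability at most
\[
\binom n\ell(8e\mu)^{-\ell}\Big/\binom u\ell\le(en/u)^\ell(8e\mu)^{-\ell}\le2^{-\ell}.
\]
So the output of $G$ is within statistical distance $2^{-\ell}$ of $X^{(t)}$. The total error is $O(t\,2^{-n/\mu^{c_0}})$.
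\end{proof}

\begin{remark}
Heavy gates enter the two proofs above only through Lemma~\ref{lem:ptfnorm}. A symmetric function of $D$ inputs has norm at most $D+1$, by its Fourier expansion in the Hamming weight modulo $D+1$. So Theorems~\ref{thm:corr} and~\ref{thm:prg} still hold if the gates of fan-in greater than $\lambda^c$ may also be arbitrary symmetric gates.
\end{remark}

\subsection{The \#SAT algorithm}

We use the following algorithm at the final nodes.

\begin{theorem}[Alman, Li, Pant, Pratt and Williams~\cite{ALPPW}]\label{thm:hyper}
For each fixed $h\ge3$ there is an $\varepsilon_h>0$ such that the $h$-hypercliques of an $(h-1)$-uniform hypergraph on $N$ vertices can be counted in time $N^{h-\varepsilon_h+o(1)}$.
\end{theorem}

\begin{lemma}\label{lem:leaf}
There is a constant $0<\eta\le1/2$ such that, at a final node $v$, the sum $\sum_x\val_v(x)$ can be computed in time $\poly(n,M)\cdot2^{(1-\eta)|L|+O(M\tau)}$. For $k=1$, the term $M\tau$ can be replaced by $\tau\log n$.
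\end{lemma}

\begin{proof}
Let $V\subseteq L$ be the set of free variables at $v$. Each condition in $w_v$ says that $\psi Q<0$, where $\psi$ is a literal and $Q$ is the polynomial of a gate with literals substituted for its inputs. Treat the two values of the literal $C_v$ separately. It then suffices to count the assignments to $V$ that satisfy at most $\tau+1$ inequalities $Q_i<0$, each of degree at most $k+1$ and weight at most $M$.

Split $V$ into $h=k+2$ nearly equal parts. Write $Q_i=\sum_{u\le h}Q_{i,u}$, where $Q_{i,u}$ avoids part $u$. Enumerate the $2^{O(M\tau)}$ possible tuples of values of all the $Q_{i,u}$, keeping those that satisfy the inequalities. For each such tuple, form an $h$-partite hypergraph whose vertices are the assignments to single parts. Assignments to all parts but $u$ form a hyperedge if they give every $Q_{i,u}$ its prescribed value. The hypercliques are exactly the assignments that realize the tuple, and Theorem~\ref{thm:hyper} counts them.

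For $k=1$, first enumerate the values of the variables in the literals $\psi$, which leaves linear inequalities. Split the other variables into halves $y$ and $y'$, so that each inequality reads $\alpha_i(y)<\alpha'_i(y')$. By sorting, replace the values on both sides by their ranks, which are $(n+1)$-bit integers. Now $\alpha_i<\alpha'_i$ exactly when, at one position, the two ranks have bits $0$ and $1$ respectively and agree on all higher bits. This position is unique. For each of the at most $(n+1)^{\tau+1}$ choices of positions, the matching pairs $(y,y')$ are counted by sorting, in time $\poly(n,M)\cdot2^{|V|/2}$.
\end{proof}

Let $\mu$ be the least power of two that is at least $\max(\lambda,M,\mu_0)$. For the second claim of Theorem~\ref{thm:sat}, use $\log n$ in place of $M$. If $n<\mu^{c_0}$, then $S\le1$ for large enough $c$, and we use brute force. Otherwise we run the following algorithm, which computes $\sum_xC(x)$ and hence the number of satisfying assignments.

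\paragraph{Algorithm $\mc A$.}
\begin{enumerate}
\item Sample ideal sets $R_1,\dots,R_d$, repeating until $|L|\ge m/2$.
\item Traverse the tree of Section~\ref{sec:structure}, classifying light gates from their truth tables. Add up the following contributions.
\begin{enumerate}
\item At a final node, compute $\sum_x\val_v(x)$ by Lemma~\ref{lem:leaf}.
\item At an aborted node, compute $\sum_x\val_v(x)$ by brute force over $\Omega_v$.
\item At a branching node of Stage $j$, go through all sets $T$ of $s_j$ good gates. For each $T$, try all assignments to the free variables feeding $T$, keep those on which all of $T$ deviates, and list their extensions $x\in\Omega_v$. If $T$ consists of the first $s_j$ gates of $\Dev_v(x)$, add $\val_v(x)$ minus the values of the children of $v$ at $x$.
\end{enumerate}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
\textbf{Correctness.} Step 2(c) processes each $x\in\Omega_v$ with $N_v(x)\ge s_j$ exactly once. By Lemma~\ref{lem:mobius}, the other points contribute nothing to the term of $v$ in~\eqref{eq:telescope}. Summing~\eqref{eq:telescope} over $x$ shows that the output is correct for every choice of the sets.

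\textbf{Running time.} We omit factors $\poly(n,M)$. By Lemma~\ref{lem:nodes}, the tree has at most $2^{n-|L|+3dq}$ nodes. Classifying the gates at a node costs $2^{D_1}\le2^q$. Trying the sets $T$ and the assignments to their variables costs $\binom W{s_j}2^{s_jD_j}\le2^q$. A final node costs $2^{(1-\eta)|L|+O(q)}$, since $\mu\tau=O(q)$. These costs total
\[
2^{n-\eta|L|+O(q)}\le2^{n-\eta m/4}.
\]

An aborted node costs $|\Omega_v|$. At a branching node, a point $x$ is listed $\binom{N_v(x)}{s_j}$ times. When it is processed, the children that can have nonzero value at $x$ are enumerated directly from $\Dev_v(x)$, and the proof of Lemma~\ref{lem:mobius} bounds their number by $e_v(x)$. So the remaining cost is $O(\sum_x\mc E(x))$.

Each attempt in Step 1 succeeds with probability at least $1/2$, so conditioning on success at most doubles the expectation of this sum. By item 3 of Theorem~\ref{thm:structure}, the expected running time is $\poly(n,M)\cdot2^{n-n/\mu^{c_0}}$. Since $\mu\le(\lambda M)^{O(1)}$, or $\mu\le(\lambda\log n)^{O(1)}$ for the second claim, the theorem follows.
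\end{proof}

\end{document}
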